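\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\Z{\mathbb Z}

\title[Small dilatations from a chain of hexagons]
{Small dilatation pseudo-Anosov maps from a chain of hexagons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Hironaka's upper bounds for the least dilatation
$\delta_g$ of a pseudo-Anosov map in genus $g$, and for its orientable analogue.
In particular we recover
$$
\limsup_{g\to\infty}\ (\delta_g)^g\le \frac{3+\sqrt5}{2}.
$$
The surfaces are quotients of an infinite chain of plane hexagons, and the maps
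come from one cut-and-paste move performed twice. The proof uses no $3$-manifolds,
train tracks or polynomial invariants.
\end{abstract}

\maketitle

\section{Introduction}

An orientation preserving homeomorphism of a closed oriented surface is
{\it pseudo-Anosov} if it preserves two transverse singular measured foliations and
multiplies their measures by $\lambda$ and $\lambda^{-1}$ for some $\lambda>1$.
The number $\lambda$ is its {\it dilatation}, and the map is {\it orientable} if
the foliations can be oriented. We write $\delta_g$ for the least dilatation in
genus $g$, and $\delta_g^+$ for the least dilatation of an orientable map in genus $g$.

Penner \cite{Penner} showed that $\log\delta_g$ is comparable to $1/g$.
Hironaka and Kin \cite{HK} and Minakawa \cite{Minakawa} obtained the asymptotic
upper bound $2+\sqrt3$ for $(\delta_g)^g$. Hironaka's improvement is stated in terms of a
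family of polynomials that appears in the work of Lanneau and Thiffeault \cite{LT}.
For integers $0<a<b$, let $\lambda_{(a,b)}$ denote the largest real root of
$$
t^{2b}-t^{b+a}-t^b-t^{b-a}+1.
$$
This polynomial is negative at $t=1$, so $\lambda_{(a,b)}>1$.

\begin{theorem}[Hironaka \cite{Hir10}]\label{bounds-thm}
For $g\ge3$,
$$
\delta_g\le
\begin{cases}
\lambda_{(3,g+1)} & \text{if } g\equiv0,1,3,4 \pmod 6,\\
\lambda_{(1,g+1)} & \text{if } g\equiv2,5 \pmod 6,
\end{cases}
$$
and
$$
\delta_g^+\le
\begin{cases}
\lambda_{(3,g+1)} & \text{if } g\equiv1,3 \pmod 6,\\
\lambda_{(1,g)} & \text{if } g\equiv2,4 \pmod 6,\\
\lambda_{(1,g+1)} & \text{if } g\equiv5 \pmod 6.
\end{cases}
$$
\end{theorem}

\begin{theorem}[Hironaka \cite{Hir10}]\label{limit-thm}
We have
$$
\limsup_{g\to\infty}\ (\delta_g)^g\le\frac{3+\sqrt5}{2}
\qquad\text{and}\qquad
\limsup_{g\to\infty,\ 6\nmid g}\ (\delta_g^+)^g\le\frac{3+\sqrt5}{2}.
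$$
\end{theorem}

The golden ratio conjecture asserts that $(\delta_g)^g$ converges to this constant.
See \cite{HT,BL} for recent work on lower bounds.

Hironaka's proof runs through the fibrations of the mapping torus of the braid
$\sigma_1\sigma_2^{-1}$. It uses Thurston's fibered faces \cite{Thurston}, Fried's
theorem on entropy \cite{Fried} and McMullen's Teichm\"uller polynomial
\cite{McMullen}. Orientability is detected by the Alexander polynomial, and the
singularities are determined with the help of the known minimizer in genus two.
Aaber and Dunfield \cite{AD} and Kin and Takasawa \cite{KT} reach the same constant
by applying fibered face theory to another manifold. Explicit train track maps were found
later by Hironaka \cite{Hir14} for $a=1$, a family that misses the genera divisible
by $3$, and by Kin \cite{Kin}, who uses branched surfaces to treat all
fibrations of the magic manifold.

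\begin{question}
Can all the required examples be written down at once, and checked directly against the
definition of a pseudo-Anosov map?
\end{question}

We show that they can. The following existence statement is due to Hironaka
\cite{Hir10}, and our contribution is its proof.

\begin{theorem}\label{main-thm}
Let $0<a<b$ be coprime integers with $b\ne3$, and put
$$
g=\begin{cases} b&\text{if } 3\nmid ab,\\ b-1&\text{if } 3\mid ab.\end{cases}
$$
Then the closed surface of genus $g$ carries a pseudo-Anosov map with dilatation
$\lambda_{(a,b)}$, which is orientable if $b$ is even.
\end{theorem}

We glue an infinite chain of hexagons, each a linear image of the one before. The
shift $T$ along the chain is an affine automorphism. Cutting each hexagon in two
and regrouping the halves gives a new chain. For a suitable hexagon, doing this
twice returns a linear image of the original chain, and so defines a second affine
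automorphism $f$. The map $T^{b-a}f^a$ is an isometry, and the quotient by it is the surface
we want. The dilatation and the orientability are read off from derivatives,
and the genus from a fundamental domain.

Theorems~\ref{bounds-thm} and \ref{limit-thm} follow in a few lines. So does the next
statement, the only one for which we quote an outside theorem, namely the lower
bounds of \cite{LT}.

\begin{corollary}[Hironaka \cite{Hir10}]\label{small-cor}
We have $\delta_8^+=\lambda_{(1,8)}$, and $\delta_g<\delta_g^+$ for $g=4,6,8$.
\end{corollary}

Several known ideas lie behind the construction. Measures on an abelian cover that are
rescaled by the deck group are the basis of McMullen's theory \cite{McMullen}.
Baik, Shin and Wu \cite[\S3]{BSW} describe the fibers in a fibered cone as
quotients of such a cover by products of deck transformations and the lifted
monodromy; see also \cite{Hir12}. They deduce this description from fibered face theory,
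whereas we take it as a definition and verify it by hand. Producing affine maps from
periodic sequences of cuts is the principle of Rauzy--Veech induction and of
diagonal changes (see \cite{BL,DU}), and translation surfaces for individual
examples of small genus appear in \cite{LT}. On side vectors our move is a Burau
matrix, as is the action of a half twist on the Euclidean cone spheres
of \cite{Dlugie}.

Section~\ref{background-section} fixes conventions for polygons and flat surfaces.
Theorem~\ref{main-thm} is proved in Section~\ref{chain-section}, and the bounds are
deduced in Section~\ref{bounds-section}.

\section{Background and tools}\label{background-section}

Let $S$ be a closed connected surface obtained from finitely many plane polygons by
gluing sides in pairs by maps $z\mapsto\pm z+c$. Horizontal and vertical lines
define two transverse measured foliations of $S$. A {\it prong} at a vertex is the
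germ of a horizontal ray leaving it; a vertex with $k$ prongs has cone angle $k\pi$.
Suppose that every vertex has at least two prongs, and that a homeomorphism $\phi$
of $S$ permutes the vertices and is affine away from them, with derivative
$\pm\operatorname{diag}(\lambda,\lambda^{-1})$, where $\lambda>1$. Then $\phi$ is
pseudo-Anosov with dilatation $\lambda$, by definition (see \cite{FLP}). If all the
gluings are translations, then $\phi$ is orientable.

For vectors $e_1,\dots,e_k\in\R^2$ with sum zero, let $[e_1,\dots,e_k]$ be the
closed path with these successive sides, taken up to translation. If the path is
simple and counterclockwise we call it, or the region it bounds, a {\it polygon}.

\begin{lemma}\label{quad-lem}
Suppose that $e_1+e_2+e_3+e_4=0$ and that $\det(e_i,e_{i+1})>0$ for $i=1,2,3$.
Then $[e_1,e_2,e_3,e_4]$ is a polygon. For $i=2,3$, it lies strictly to the left of the
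line through the side $e_i$, apart from that side itself.
\end{lemma}

\begin{proof}
The triangles spanned by $e_1,e_2$ and by $e_3,e_4$ are counterclockwise, so they
lie on opposite sides of their common edge. Their union is the polygon. The path turns
left at both ends of $e_2$, so the two vertices not on $e_2$ lie strictly to its
left. The same holds for $e_3$.
\end{proof}

\section{The chain of hexagons and its quotient}\label{chain-section}

Fix coprime integers $0<a<b$, and set
$$
\lambda=\lambda_{(a,b)},\qquad
D=\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix},\qquad E=D^a.
$$
The equation for $\lambda$ says that
\begin{equation}\label{D-eqn}
D^b+D^{-b}=I+D^a+D^{-a}.
\end{equation}

Let $s=(s_1,s_2,s_3)$ be a triple of vectors with sum zero, indexed modulo $3$, and put
$$
H=H(s)=[s_1,Es_1,s_2,Es_2,s_3,Es_3].
$$
Let $P_i$ and $C_i$ be the initial and terminal corners of the side $s_i$. When $H$
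is a polygon, take disjoint copies $H_n=(-E)^nH$ for $n\in\Z$, and name their sides and
corners after those of $H$. For all $i$ and $n$,
\begin{center}
\it glue the side $Es_i$ of $H_n$ to the side $s_i$ of $H_{n+1}$.
\end{center}
These two sides are opposite vectors, so the gluing is a translation. We call the
resulting connected surface $X(s)$ the {\it chain} of $s$. The shift
$T\colon H_n\to H_{n+1}$ is an affine automorphism of the chain, with derivative $-E$.

The gluing identifies the corners $C_i$ and $P_{i+1}$ of $H_n$ with the corners $C_i$ and
$P_i$ of $H_{n+1}$. So the chain has six vertices $c_i,p_j$ ($i,j\in\Z/3$), each of
infinite angle: the corner $C_i$ of $H_n$ lies at $c_i$, and its corner $P_i$ lies at
$p_{i+n}$. Thus
\begin{equation}\label{T-eqn}
T(c_i)=c_i,\qquad T(p_j)=p_{j+1}.
\end{equation}

We now cut $H$ along the diagonal $d=Es_1-s_3$ from $P_1$ to $C_2$
(Figure~\ref{hex-fig}). The two halves are
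$$
A=[Es_1,\ s_2,\ -d,\ s_1]\qquad\text{and}\qquad B=[Es_3,\ d,\ Es_2,\ s_3].
$$
Call $s$ {\it admissible} if both satisfy the hypothesis of Lemma~\ref{quad-lem}.
Write $A_n=(-E)^nA$ and $B_n=(-E)^nB$, and define a new triple with sum zero by
$$
s'=(-Es_1,\ s_3,\ d).
$$
Primes will mark the objects attached to $s'$.

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[x=1.25cm,y=1.8cm]
\draw[thick] (0,0)--(1,1)--(2.28,1.78)--(-1.16,1.49)--cycle;
\draw[thick,fill=black!12] (-1.16,1.49)--(-5.58,1.26)--(-3.13,0.55)--(0,0)--cycle;
\draw[thick] (-1.16,1.49)--(-2.65,2.65)--(-3.94,1.87)--(-5.58,1.26)--cycle;
\foreach \x/\y in {0/0,1/1,2.28/1.78,-1.16/1.49,-5.58/1.26,-3.13/0.55,-2.65/2.65,-3.94/1.87}
  \fill (\x,\y) circle (1.6pt);
\node[below] at (0,0) {$P_1$};
\node[below right] at (1,1) {$C_1$};
\node[right] at (2.28,1.78) {$P_2$};
\node[above right] at (-1.16,1.5) {$C_2$};
\node[left] at (-5.58,1.26) {$P_3$};
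\node[below] at (-3.13,0.55) {$C_3$};
\node at (0.1,1.05) {$A_0$};
\node at (-2.4,0.92) {$B_0$};
\node at (-2.7,1.9) {$A_1$};
\node[left] at (-0.6,0.72) {$d$};
\end{tikzpicture}
\caption{The hexagons $H_0=A_0\cup B_0$ and $H_0'=B_0\cup A_1$.
The labelled corners are those of $H_0$.}
\label{hex-fig}
\end{center}
\end{figure}

\begin{proposition}\label{recut-prop}
If $s$ is admissible, then $H$ and $H'$ are polygons, and $X(s')$ is the same surface
as $X(s)$, with the same shift. Under this identification
$$
H_n=A_n\cup B_n,\qquad H_n'=B_n\cup A_{n+1},
$$
and the vertices are related by $(c_1',c_2',c_3')=(c_1,c_3,c_2)$ and $p_j'=p_{j+1}$.
\end{proposition}

\begin{proof}
Glue the quadrilaterals by translations as follows:
\begin{enumerate}
\item the side $Es_1$ of $A_n$ to the side $s_1$ of $A_{n+1}$;
\item the side $Es_3$ of $B_n$ to the side $s_3$ of $B_{n+1}$;
\item the side $-d$ of $A_n$ to the side $d$ of $B_n$;
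\item the side $Es_2$ of $B_n$ to the side $s_2$ of $A_{n+1}$.
\end{enumerate}
By Lemma~\ref{quad-lem}, each of the last two rules joins quadrilaterals lying on
opposite sides of a line, and so produces a polygon. Applying the third rule first gives the
hexagons $H_n$, and the other rules then give $X(s)$. Applying the fourth rule first gives
$$
B_n\cup A_{n+1}=(-E)^n[-Es_1,\,-E^2s_1,\,s_3,\,Es_3,\,d,\,Ed]=H_n',
$$
and for $i=1,2,3$ the $i$th rule then glues the side $Es_i'$ of $H_n'$ to the side $s_i'$ of
$H_{n+1}'$. This is $X(s')$.

The sides $s_1',s_2',s_3'$ of $H_n'$ are the side $s_1$ of $A_{n+1}$ and the sides
$s_3,d$ of $B_n$. They end at $c_1,c_3,c_2$. The second begins at $p_{n+3}$, so
$p'_{n+2}=p_{n+3}$.
\end{proof}

Next we choose the triple. For $n\in\Z$ put
$$
v_n=(\lambda^n,\lambda^{-n})=D^nv_0,\qquad w_n=v_{n+a+b}-v_n=D^nw_0.
$$
Applying \eqref{D-eqn} to $v_a$ gives $v_{a+b}+v_{a-b}=v_a+v_{2a}+v_0$, that is,
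$v_a-w_0=-w_{a-b}$. Also $w_{a-b}-v_{2a}=-v_{a-b}$ by definition. We take for $s$ the
first triple below; these two identities then give $s'$ and $s''$:
$$
s=(v_0,\,-v_{a+b},\,w_0),\qquad
s'=(-v_a,\,w_0,\,-w_{a-b}),
$$
\begin{equation}\label{period-eqn}
s''=(v_{2a},\,-w_{a-b},\,-v_{a-b})=-D^{a-b}\,(s_2,s_3,s_1).
\end{equation}

\begin{lemma}\label{admissible-lem}
The triples $s$ and $s'$ are admissible.
\end{lemma}

\begin{proof}
The vectors $v_n,-w_n,-v_n,w_n$ lie in the open quadrants I, II, III, IV,
respectively. The four quadrilaterals, and the quadrants of their sides, are
$$
\begin{array}{lcl@{\qquad}l}
A&=&[v_a,\ -v_{a+b},\ w_{a-b},\ v_0]&\text{I, III, IV, I},\\
B&=&[w_a,\ -w_{a-b},\ -v_{2a+b},\ w_0]&\text{IV, II, III, IV},\\
A'&=&[-v_{2a},\ w_0,\ v_{a-b},\ -v_a]&\text{III, IV, I, III},\\
B'&=&[-w_{2a-b},\ -v_{a-b},\ w_a,\ -w_{a-b}]&\text{II, III, IV, II}.
\end{array}
$$
A step from one quadrant to the next has positive determinant. Each row has just one
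other step. As $\det D=1$, its determinant is $\det(v_b,v_0)=\lambda^b-\lambda^{-b}$ for
$A$ and $A'$, and $\det(w_0,w_b)=\alpha\beta(\lambda^b-\lambda^{-b})$ for $B$ and $B'$,
where $w_0=(\alpha,-\beta)$. Both numbers are positive.
\end{proof}

By Proposition~\ref{recut-prop}, the chains of $s$, $s'$ and $s''$ are one surface $X$.
Let $Y=\bigcup_{n\ge0}H_n$ be its forward half. We write $\sqcup$ for a union of sets with
disjoint interiors, so that $Y=H_0\sqcup TY$.

\begin{proposition}\label{f-prop}
There is an affine automorphism $f$ of $X$ that has derivative $-D^{a-b}$, commutes with
$T$, and satisfies
$$
Y=A_0\sqcup A_0'\sqcup fY,\qquad f(c_i)=c_{i-1},\qquad f(p_j)=p_{j+1}.
$$
\end{proposition}

\begin{proof}
By \eqref{period-eqn}, the linear map $-D^{a-b}$ carries $H_n$ onto $H_n''$, lowering the
index $i$ of each side and corner by one. The gluing rule of a chain is unaffected by this
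relabelling. So these maps fit together to an automorphism $f$ commuting with $T$.
Proposition~\ref{recut-prop} gives $Y=A_0\sqcup Y'$ and $Y'=A_0'\sqcup Y''$, and we have
$Y''=fY$. It also gives $f(c_i)=c_{i-1}''=c_{i-1}$ and $f(p_j)=p_{j-1}''=p_{j+1}$.
\end{proof}

Now define
$$
G=T^{b-a}f^a.
$$
Its derivative is $(-D^a)^{b-a}(-D^{a-b})^a=(-1)^bI$.

\begin{proposition}\label{quotient-prop}
The quotient $S=X/\langle G\rangle$ is a closed connected surface, glued from
finitely many polygons by maps $z\mapsto\pm z+c$. These maps are translations if $b$ is even.
The vertices of $S$ are $\gcd(3,a)$ points with $3b/\gcd(3,a)$ prongs each, and
$\gcd(3,b)$ points with $b/\gcd(3,b)$ prongs each. The genus of $S$ is $b$ if
$3\nmid ab$, and $b-1$ otherwise.
\end{proposition}

\begin{proof}
Taking successive differences in the sequence
$$
Y\supset fY\supset\dots\supset f^aY\supset Tf^aY\supset\dots\supset T^{b-a}f^aY=GY,
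$$
we find that $Y=\Omega\sqcup GY$, where
$$
\Omega=\bigsqcup_{0\le j<a}f^j(A_0\sqcup A_0')\ \sqcup\bigsqcup_{0\le j<b-a}f^a(H_j)
$$
consists of $2a$ quadrilaterals and $b-a$ hexagons. The sets $G^kY$ are nested, so the
sets $G^k\Omega$ have disjoint interiors. Because $b>a$ and $fY\subset Y$, we have
$G^kY\subset T^kY$ for $k\ge0$, and hence also $G^{-k}Y\supset T^{-k}Y$. So for
$|n|<k$ the hexagon $H_n$ is covered by $G^{-k}\Omega,\dots,G^{k-1}\Omega$.

The polygons of the sets $G^k\Omega$ therefore tile $X$, locally finitely away from the
vertices. They meet side to side, since each side joins two vertices of $X$ and has none in
its interior. The group $\langle G\rangle$ permutes the tiles freely, with fundamental
domain $\Omega$. Thus $S$ is obtained by gluing the sides of the polygons of $\Omega$ in
pairs, by maps whose derivatives are powers of $(-1)^bI$. It is connected because $X$ is.

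By \eqref{T-eqn} and Proposition~\ref{f-prop}, we have $G(c_i)=c_{i-a}$ and
$G(p_j)=p_{j+b}$. So the $c_i$ project to $\gcd(3,a)$ vertices of $S$, and the $p_j$ to
$\gcd(3,b)$ others. There are $a+b$ faces and $a+3b$ edges, whence
$$
\chi(S)=\gcd(3,a)+\gcd(3,b)-2b.
$$
Since $a$ and $b$ are coprime, this gives the stated genus.

It remains to count prongs. The vectors $v_n$ point upward and the $w_n$ point downward.
Hence the boundary of each of $H$, $A$ and $A'$ consists of one rising arc and one falling
arc. Such a polygon contains no prong at its lowest or highest corner, and exactly one at
every other corner. In $H$ and in $A$ the rising arc is $P_1C_1P_2$, and in $A'$ it is
the side $C_2'P_1'$. So the prongs lie at
$$
C_1,C_2,C_3,P_3\ \text{ in } H,\qquad C_1,C_2\ \text{ in } A,\qquad
C_1',P_2'\ \text{ in } A'.
$$
Thus each hexagon of $\Omega$, and each pair $f^j(A_0\sqcup A_0')$, contains three prongs
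at the $c_i$ and one at the $p_j$. The totals in $S$ are $3b$ and $b$. Finally, $f$ descends
to $S$, preserves the horizontal direction, and permutes each of the two kinds of vertices
transitively. So vertices of the same kind have the same number of prongs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
Since $b\ge2$ and $b\ne3$, every vertex of $S$ has at least two prongs. Choose integers
$k,l$ with $ka+l(a-b)=1$. The automorphism $T^kf^l$ commutes with $G$ and has derivative
$\pm D$. It therefore descends to a pseudo-Anosov map of $S$ with dilatation $\lambda$.
Proposition~\ref{quotient-prop} gives the genus, and orientability for even $b$.
\end{proof}

\begin{remark}
The construction was guided by the braid of \cite{Hir10}. The quotient
$X/\langle T\rangle$ is a sphere with four marked points, the passage from $s$ to $s'$ is a
half twist, and $f$ plays the part of a lift of $\sigma_1\sigma_2^{-1}$. Our maps have the
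same dilatations and singularities as Hironaka's monodromies. We do not need, and have not
proved, that they are conjugate to them.
\end{remark}

\section{Bounds for the minimal dilatations}\label{bounds-section}

All that is left is to choose $(a,b)$ for each genus.

\begin{proof}[Proof of Theorem~\ref{bounds-thm}]
Let $g\ge3$. Each pair in Table~1 is coprime and has $0<a<b$ and $b\ge4$. Those with
$b=g+1$ have $3\mid ab$, and those with $b=g$ have $3\nmid ab$. In the last column $b$ is
even. So Theorem~\ref{main-thm} supplies a map of genus $g$ with the required properties.
\end{proof}

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$g \bmod 6$ & pair for $\delta_g$ & pair for $\delta_g^+$\\
\hline
0 & $(3,g+1)$ & none\\
1 & $(3,g+1)$ & $(3,g+1)$\\
2 & $(1,g+1)$ & $(1,g)$\\
3 & $(3,g+1)$ & $(3,g+1)$\\
4 & $(3,g+1)$ & $(1,g)$\\
5 & $(1,g+1)$ & $(1,g+1)$\\
\hline
\end{tabular}

\nopagebreak\medskip
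Table 1: The choice of $(a,b)$ in genus $g$.
\end{center}

\begin{proof}[Proof of Theorem~\ref{limit-thm}]
Fix $a\in\{1,3\}$, let $b\to\infty$, and write $\lambda=\lambda_{(a,b)}$ and
$u=\lambda^b>1$. Then
$$
u+u^{-1}=1+\lambda^a+\lambda^{-a}.
$$
For $b\ge2a$ this gives $u<2+\sqrt u$, so $u<4$. Hence $\lambda\to1$ and $u+u^{-1}\to3$,
that is, $u\to(3+\sqrt5)/2$. In Table~1 we have $b=g$ or $b=g+1$, so $\lambda^g$ has the
same limit as $u$. Now apply Theorem~\ref{bounds-thm}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{small-cor}]
Lanneau and Thiffeault \cite{LT} prove that $\delta_g^+\ge\lambda_{(1,g)}$ for $g=4,6,8$.
With Theorem~\ref{bounds-thm} this determines $\delta_8^+$. For the strict inequalities it
suffices to show that $\lambda_{(a,g+1)}<\lambda_{(1,g)}$ when $g\ge4$ and $a\le3$.
The function
$$
h_{a,b}(x)=2\cosh bx-2\cosh ax=2\sum_{k\ge1}\frac{b^{2k}-a^{2k}}{(2k)!}\,x^{2k}
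$$
is increasing for $x>0$ and equals $1$ at $x=\log\lambda_{(a,b)}$. Since
$(g+1)^2\ge g^2+a^2$, we have $(g+1)^{2k}-a^{2k}>g^{2k}-1$ for all $k\ge1$.
Thus $h_{a,g+1}(x)>h_{1,g}(x)$ for $x>0$, and the claim follows.
\end{proof}

\end{document}
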